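\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\IPS}{I_{\mathrm{PS}}}

\begin{document}

\title{The large-mass tail of Burgers turbulence and the failure of the Press--Schechter prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adhesion model in $\R^d$ with a self-similar Gaussian initial potential. We prove that the fraction of mass in nodes heavier than $m$ decays at an exact stretched exponential rate, given by a variational problem over simplices. We solve this problem on the line for every self-similarity exponent, and in the plane for Brownian velocity. On the line, the rate predicted by the Press--Schechter formula is correct if and only if the velocity is at least as regular as Brownian motion. In every higher dimension, it is wrong for an interval of exponents.
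\end{abstract}

\section{Introduction}

In \cite{vdfn}, Vergassola, Dubrulle, Frisch and Noullez studied the limit $\nu\to0^+$ of the Burgers equation
\begin{equation}\label{burgers}
\partial_t u+(u\cdot\nabla)u=\nu\Delta u,\qquad u|_{t=0}=\nabla\phi,
\end{equation}
where $\phi$ is a Gaussian field on $\R^d$, self-similar with exponent $\alpha\in(0,2)$. This is the \emph{adhesion model} \cite{gss} for the large-scale distribution of matter. Its solution is read off from the convex envelope of $|x|^2/2+t\phi(x)$. Each $d$-dimensional face of the envelope consists of particles that have merged into one node, and its volume is the mass of the node. A main question of \cite{vdfn} is how these masses compare with the heuristic formula of Press and Schechter \cite{ps}, which attributes a heavy node to the collapse of a ball. That formula predicts that the fraction of mass in nodes heavier than $m$ is
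\begin{equation}\label{pred}
\exp\big(-(\IPS+o(1))\,m^{(4-2\alpha)/d}\big),\qquad m\to\infty,
\end{equation}
for an explicit constant $\IPS$. Valageas \cite{val} supported \eqref{pred} for $d+2\alpha\ge4$ by a formal spherical saddle point computation, and simulations can be found in \cite{vb}. The rigorous results on this tail that we know of all concern the line. After the work of Avellaneda and E \cite{ae} on white noise, Molchan \cite{mol} and Ryan \cite{ryan} established the power $4-2\alpha$ for fractional Brownian potentials. To our knowledge, the constant has been evaluated only in the two solvable cases, namely white noise velocity \cite{gro,fm} and Brownian velocity \cite{ber}.

\smallskip

Our purpose is to determine the true rate. We first show that \eqref{pred} always holds with a constant $I$ in place of $\IPS$, where $I$ is the least cost of collapsing a \emph{simplex} of unit volume. We then compute $I$ on the line for all $\alpha$. Between the two solvable cases, it is given by the mean exit time of a stable process from the face. For Brownian velocity in the plane, we find
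\[
I=\frac{8}{5\cdot3^{1/4}}\approx1.216,\qquad \IPS=\frac{\sqrt\pi}{2}\approx0.886,
\]
and heavy faces are nearly equilateral. In dimension three we show that $I>\IPS$ for $1/2\le\alpha\le3/2$. For $\alpha$ close to $2$, the opposite inequality holds in every dimension $d\ge2$, and heavy faces are strongly elongated.

\smallskip

Section \ref{model} describes the model and the Gaussian tools that we need. The variational formula for $I$ is proved in section \ref{var}. Section \ref{low} contains two lower bounds for the cost of a simplex. They are used in section \ref{line}, devoted to the line, and in section \ref{high}, devoted to higher dimensions.

\section{The adhesion model with Gaussian data}\label{model}

Fix $d\ge1$ and $\alpha\in(0,2)$. Let $\theta$ be uniform on the unit sphere, let $c_\alpha:=\E|\theta_1|^{2\alpha}$, and define a measure $\Lambda$ on $\R^d$ by
\begin{equation}\label{Lam}
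\int F\,d\Lambda=\frac1{2\pi c_\alpha}\,\E\int_\R F(r\theta)\,|r|^{-1-2\alpha}\,dr.
\end{equation}
It is a multiple of $|k|^{-d-2\alpha}dk$, and its projection on any axis is $(2\pi)^{-1}|r|^{-1-2\alpha}dr$. The potential is the centered Gaussian field with covariance
\[
\E\,\phi(x)\phi(y)=\int e_x\overline{e_y}\,d\Lambda,\qquad e_x(k):=e^{ik\cdot x}-1-ik\cdot x\,\mathbf 1_{\{|k|\le1\}}.
\]
Affine functions only translate the solution of \eqref{burgers} and will play no role. Modulo them, the law of $\phi$ is invariant under isometries, and $\phi(R\,\cdot)$ has the law of $R^\alpha\phi$. On the line, $\phi'$ is then a standard white noise for $\alpha=1/2$ and a standard Brownian motion for $\alpha=3/2$.

We have $\E|\phi(x)-\phi(y)|^2\le C|x-y|^\alpha$ on bounded sets, so $\phi$ has a continuous version. For $R\ge2$, the field $\phi(Rx)$ is the sum of a copy of $R^\alpha\phi(x)$ and of a term $R\,\xi_R\cdot x$ with $\E|\xi_R|^2=\int_{1/R<|k|\le1}|k|^2d\Lambda$. Hence $\E\sup_{|x|\le R}|\phi|=O(R^{\max(\alpha,1)}\log R)$. Summing over dyadic $R$ shows that $\phi$ belongs a.s.\ to the separable Banach space $\BB$ of continuous functions which are $o(|x|^2)$ at infinity, normed by $\sup|f(x)|/(1+|x|^2)$.

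By scaling, it is enough to consider the time $t=1$. Write $q(x):=|x|^2/2$. The \emph{cell} of $p\in\R^d$ is the convex hull of the minimizers of $x\mapsto(q+\phi)(x)-p\cdot x$. It is the face of slope $p$ of the convex envelope of $q+\phi$, so distinct cells have disjoint interiors. As in \cite{vdfn,vb}, the mass at $p$ is defined as the volume of this cell (this is sometimes called the geometrical adhesion model). Let $C_0$ be the cell whose interior contains the origin, with $C_0=\emptyset$ if there is none, and let $M:=|C_0|$. By stationarity, $\PP(M\ge m)$ is the mean fraction of mass in nodes of mass at least $m$.

\smallskip

The Cameron--Martin space of $\phi$ consists of the functions $x\mapsto\int e_x\overline h\,d\Lambda$, where $h\in L^2(\Lambda)$ and $h(-k)=\overline{h(k)}$. For $f\in\BB$, let $\|f\|\in[0,\infty]$ be the infimum of $\|h\|_{L^2(\Lambda)}$ over those $h$ which represent $f$ up to an affine function. By Fourier inversion,
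\begin{equation}\label{smooth}
\|f\|^2\le C\int|k|^{d+2\alpha}|\widehat f(k)|^2dk\qquad\text{for }f\in C_c^\infty,
\end{equation}
where $C$ depends only on $d$.

We use two classical theorems on Gaussian measures (see \cite[\S2.4 and \S4.9]{bog}). Let $A\subset\BB$ be a Borel set that is invariant under adding affine functions. By the Cameron--Martin theorem, if $\|f\|<\infty$, then $\PP(\phi+f\in A)=0$ if and only if $\PP(\phi\in A)=0$. By the large deviation principle,
\begin{align}
\limsup_{\varepsilon\to0}\varepsilon^2\log\PP(\varepsilon\phi\in A)&\le-\inf_{f\in A}\tfrac12\|f\|^2\quad\text{if $A$ is closed},\label{ldu}\\
\liminf_{\varepsilon\to0}\varepsilon^2\log\PP(\varepsilon\phi\in A)&\ge-\inf_{f\in A}\tfrac12\|f\|^2\quad\text{if $A$ is open}.\label{ldl}
\end{align}

A compactly supported signed measure $\sigma$ is called \emph{balanced} if it annihilates affine functions. We write $\sigma(f)=\int f\,d\sigma$, and we set
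\[
\widehat\sigma(k):=\sigma(e^{ik\cdot}),\qquad\EE(\sigma):=\int|\widehat\sigma|^2d\Lambda,\qquad U_\sigma(x):=\int e_x\overline{\widehat\sigma}\,d\Lambda.
\]
The definitions and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
|\sigma(f)|\le\|f\|\,\EE(\sigma)^{1/2},\qquad\|U_\sigma\|^2\le\EE(\sigma)=\sigma(U_\sigma).
\end{equation}
Up to an affine function, $U_\sigma=K*\sigma$, where
\begin{equation}\label{ker}
K(x)=\kappa|x|^{2\alpha},\qquad\kappa:=\frac{-1}{2\Gamma(1+2\alpha)\sin\pi\alpha}
\end{equation}
if $\alpha\ne1$, and $K(x)=(2\pi)^{-1}|x|^2\log|x|$ if $\alpha=1$. Indeed, $K$ agrees with $\int(\cos(k\cdot x)-1+\frac12(k\cdot x)^2\mathbf 1_{\{|k|\le1\}})\,d\Lambda$ up to a multiple of $|x|^2$. When $\alpha>1$, the map $x\mapsto e_x\in L^2(\Lambda)$ is $C^1$. Functions of finite norm are then $C^1$, and all these formulas extend to the functionals
\begin{equation}\label{dip}
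\sigma(f)=\sum_ia_i\cdot\nabla f(x_i),\qquad\sum_ia_i=0.
\end{equation}

Finally, let us define $\IPS$. In a radial flow, a sphere shrinks to a point at time $1$ when the average of $\Delta\phi$ inside it equals $-d$. The Press--Schechter prediction is the Gaussian tail of this average for a ball of volume $m$. Thus
\begin{equation}\label{ips}
\IPS:=\frac{d^2}{2v}\,r_d^{4-2\alpha},
\end{equation}
where $r_d$ is the radius of a ball of unit volume and $v$ is the variance of the average of $\Delta\phi$ on the unit ball. If $d+2\alpha\le3$, then $v=\infty$ and $\IPS=0$. Otherwise the Weber--Schafheitlin integral \cite[\S13.41]{wat} gives
\begin{equation}\label{v}
\begin{split}
v&=\frac{2^d\,\Gamma(\frac d2+1)^2}{\pi c_\alpha}\int_0^\infty r^{3-2\alpha-d}\,\mathrm J_{d/2}(r)^2\,dr\\
&=\frac{2^{3-2\alpha}\,\Gamma(\frac d2+1)^2\,\Gamma(d+2\alpha-3)\,\Gamma(2-\alpha)}{\pi c_\alpha\,\Gamma(\frac d2+\alpha-1)^2\,\Gamma(d+\alpha-1)}.
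\end{split}
\end{equation}

\section{Variational representation of the tail}\label{var}

All simplices below have $d+1$ vertices and positive volume.

\begin{defi}
A function $f\in\BB$ \emph{collapses} a simplex $S$ if, for some affine function $\ell$, the function $q+f-\ell$ is nonnegative on $\R^d$ and vanishes at the vertices of $S$. The \emph{cost} of $S$ is
\[
J(S):=\inf\{\tfrac12\|f\|^2: f\text{ collapses }S\}.
\]
\end{defi}

The cost is finite, since one can take $f=-\chi q$ for a cutoff function $\chi$. It is invariant under isometries. Replacing $f$ by $R^2f(\cdot/R)$ shows that
\begin{equation}\label{hom}
J(RS)=R^{4-2\alpha}J(S).
\end{equation}

Simplices appear in place of balls because of the following fact, which is familiar from simulations \cite{vdfn,vb}.

\begin{lem}\label{simp}
Almost surely, for every $p\in\R^d$, the function $(q+\phi)(x)-p\cdot x$ has at most $d+1$ minimizers. The cells of positive volume are then exactly the simplices collapsed by $\phi$.
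\end{lem}

\begin{proof}
Fix disjoint closed balls $B_0,\dots,B_{d+1}$ and set
\[
m_i(f,p):=\min_{x\in B_i}\{(q+f)(x)-p\cdot x\}.
\]
Let $A$ be the set of $f$ such that these $d+2$ numbers coincide for some $p$. It is a countable union of closed sets, and it is invariant under adding affine functions. For $1\le i\le d+1$, choose $g_i\in C_c^\infty$ equal to $1$ on $B_i$ and to $0$ on the other balls.

For fixed $f$, we have $f+\sum t_ig_i\in A$ if and only if $t$ lies in the image of the map
\[
p\mapsto\big(m_0(f,p)-m_i(f,p)\big)_{1\le i\le d+1}.
\]
This map is Lipschitz from $\R^d$ to $\R^{d+1}$, so its image is Lebesgue negligible. By Fubini's theorem, $\PP(\phi+\sum t_ig_i\in A)=0$ for some $t$. The Cameron--Martin theorem gives $\PP(\phi\in A)=0$. We conclude by taking the union over all choices of balls with rational centers and radii.
\end{proof}

We can now identify the rate. Set $\beta:=(4-2\alpha)/d$.

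\begin{thm}\label{main}
For all $d\ge1$ and $\alpha\in(0,2)$,
\[
\lim_{m\to\infty}m^{-\beta}\log\PP(M\ge m)=-I,\qquad I:=\inf\{J(S):|S|=1\}.
\]
Moreover, let $\FF$ be a family of simplices of volume at least $1$ that is closed under convergence of vertices. Then
\begin{equation}\label{shape}
\limsup_{m\to\infty}m^{-\beta}\log\PP(m^{-1/d}C_0\in\FF)\le-\inf_\FF J.
\end{equation}
\end{thm}

\begin{proof}
By self-similarity, $m^{-1/d}C_0$ has the law of the cell of the origin for the potential $\varepsilon\phi$, where $\varepsilon^{-2}=m^\beta$.

Let $A$ be the set of functions which collapse some $S\in\FF$ containing the origin. By lemma \ref{simp} and \eqref{ldu}, the bound \eqref{shape} follows once we show that $A$ is closed. Let $f_n\in A$ converge to $f$, with corresponding simplices $S_n$ and slopes $p_n$. For large $n$ we have $|f_n(x)|\le|x|^2/8+C$. A vertex $x$ of $S_n$ minimizes $|\cdot-p_n|^2/2+f_n$. Comparing it with $p_n$ gives
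\begin{equation}\label{bdd}
\tfrac12|x-p_n|^2\le\tfrac18(|x|^2+|p_n|^2)+2C.
\end{equation}
Since $0\in S_n$, some vertex satisfies $x\cdot p_n\le0$. For this vertex, \eqref{bdd} bounds $p_n$. Using \eqref{bdd} again bounds all the vertices. A subsequence of $S_n$ therefore converges to a simplex of $\FF$ which contains $0$ and is collapsed by $f$. This proves \eqref{shape}. Taking for $\FF$ all simplices of volume at least $1$ and using \eqref{hom} gives the upper bound for $\PP(M\ge m)$.

\smallskip

For the lower bound, let $S$ have vertices $x_0,\dots,x_d$, volume larger than $1$, and the origin in its interior. Let $f$ collapse $S$, with $\|f\|<\infty$. We may assume that $q+f\ge0$, with equality at the $x_i$. Choose disjoint closed balls $B_i$ centered at the $x_i$, so small that:
\begin{itemize}
\item every simplex with one vertex in each ball has volume at least $1$ and contains $0$ in its interior;
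\item the origin is not in the convex hull of any $d$ of the balls.
\end{itemize}
Let $g$ be smooth and supported in $B:=\bigcup B_i$, with $0\le g\le1$ and $g(x_i)=1$. Fix $\eta>0$, and let $\tilde f$ be within distance $\delta$ of $f-\eta g$ in $\BB$. The function
\[
H(p):=\min_{x\in B}\{(q+\tilde f)(x)-p\cdot x\}
\]
satisfies $H(0)\ge-\eta-C\delta$. Testing with the $x_i$ gives $H(p)\le-\eta+C\delta-c|p|$ for some $c>0$. Hence $H$ attains its maximum at a point $p=O(\delta)$.

For this $p$, the origin lies in the convex hull of the minimizers in $B$, since otherwise moving $p$ in a separating direction would increase $H$. Each ball therefore contains a minimizer. Outside $B$ we have, for small $\delta$,
\[
(q+\tilde f)(x)-p\cdot x\ge(q+f)(x)-C'\delta(1+|x|^2)\ge-C''\delta>H(p),
\]
because $q+f\ge\max(0,|x|^2/4-C)$. So these minimizers are global, and $\tilde f$ collapses a simplex with one vertex in each ball. By lemma \ref{simp} and \eqref{ldl},
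\[
\liminf_{m\to\infty}m^{-\beta}\log\PP(M\ge m)\ge-\tfrac12\|f-\eta g\|^2.
\]
We let $\eta\to0$ and optimize over $f$ and $S$, using translation invariance and \eqref{hom}.
\end{proof}

\begin{rem}
The use of Gaussian large deviations for Burgers tails goes back to Ryan \cite{ryan} in dimension one. In higher dimensions it has to be combined with lemma \ref{simp}. A potential for which a whole ball is a face does exist, but the random perturbation breaks this face into simplices, however small $\varepsilon$ is.
\end{rem}

\section{Lower bounds for the cost of a simplex}\label{low}

The convex envelope of a function $\psi$ at $x$ is the infimum of $\E\psi(Y)$ over random variables $Y$ of mean $x$, and on a face it is attained by a variable carried by the vertices (see for instance \cite{cg}). Comparing this variable with other ones gives our first bound.

\begin{lem}\label{dual}
Let $\sigma$ be a balanced measure whose positive part is carried by the vertices of $S$. If $\alpha>1$, we also allow $\sigma$ of the form \eqref{dip}, where the $x_i$ are the vertices of $S$. If $\sigma(q)>0$, then
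\[
J(S)\ge\frac{\sigma(q)^2}{2\EE(\sigma)}.
\]
Equality holds if $f_\sigma:=-\sigma(q)\,U_\sigma/\EE(\sigma)$ collapses $S$.
\end{lem}

\begin{proof}
If $f$ collapses $S$ and has finite norm, then $\sigma(q+f)=\sigma(q+f-\ell)\le0$. Hence $|\sigma(f)|\ge\sigma(q)$, and both claims follow from \eqref{cs}.
\end{proof}

The second bound compares every dimension with the line. Let $J_1$ denote the cost of $[-1,1]$ for $d=1$ and the same $\alpha$.

\begin{prop}\label{rad}
If $R$ is the radius of the smallest ball containing $S$, then $J(S)\ge J_1R^{4-2\alpha}$. Consequently
\begin{equation}\label{rho}
I\ge J_1\,\rho_d^{4-2\alpha},
\end{equation}
where $\rho_d$ is the circumradius of the regular simplex of unit volume.
\end{prop}

\begin{proof}
We may assume that the smallest ball is the unit ball. Its center is a convex combination of the vertices on its boundary. So there is a random vertex $X$ with $|X|=1$ and $\E X=0$. If $f$ collapses $S$, then the even function $F(t):=\E f(|t|X)$ collapses $[-1,1]$. It is therefore enough to prove that $\|F\|\le\|f\|$. By the Riesz representation theorem, this follows from the inequality
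\begin{equation}\label{goal}
|\sigma(F)|\le\|f\|\,\EE(\sigma)^{1/2}
\end{equation}
for all finitely supported balanced measures $\sigma$ on $\R$, since only affine functions are annihilated by all of them. Symmetrizing $\sigma$ preserves $\sigma(F)$ and does not increase $\EE(\sigma)$, so we may take $\sigma$ even.

Let $\tau$ be the image of $\sigma$ under $t\mapsto|t|$, and let $\tilde\sigma:=\int\mathrm{Law}(rX)\,d\tau(r)$. This is a balanced measure on $\R^d$, and $\sigma(F)=\tilde\sigma(f)$. Write $K(x)=\mathsf k(|x|^2)$. By \eqref{ker} and its analogue for $\alpha=1$, we have $\mathsf k''(u)=cu^{\alpha-2}$ with $c>0$. For $t\in[-1,1]$, set
\[
Q(t):=\iint\mathsf k(r^2+r'^2-2rr't)\,d\tau(r)\,d\tau(r').
\]
If $X'$ is an independent copy of $X$, then
\[
\EE(\tilde\sigma)=\E\,Q(X\cdot X'),\qquad\EE(\sigma)=\tfrac12\big(Q(1)+Q(-1)\big).
\]

The function $Q$ is continuous, and we claim that it is convex. For $|t|<1$,
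\[
Q''(t)=4c\iint_{r,r'>0}(rr')^2\big((r+r')^2-2(1+t)rr'\big)^{\alpha-2}\,d\tau(r)\,d\tau(r').
\]
Since $\alpha<2$, the binomial series expresses the integrand as a combination, with nonnegative coefficients, of the kernels $(rr')^{2+j}(r+r')^{2\alpha-4-2j}$, $j\ge0$. Each of them is positive definite, because
\[
(r+r')^{-\lambda}=\frac1{\Gamma(\lambda)}\int_0^\infty u^{\lambda-1}e^{-ur}e^{-ur'}du\qquad(\lambda>0).
\]
Thus $Q''\ge0$. As $X\cdot X'$ is centered and takes values in $[-1,1]$, we obtain $\EE(\tilde\sigma)\le\EE(\sigma)$. Now \eqref{goal} follows from \eqref{cs}.

Finally, \eqref{rho} holds because the regular simplex has the largest volume among the simplices contained in a given ball.
\end{proof}

\section{The exact rate on the line}\label{line}

In this section $d=1$, so that $I=2^{2\alpha-4}J_1$. We need two classical formulas, valid for $0<a<1$. The first is due to Getoor \cite{get}: the function
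\begin{equation}\label{getoor}
T_{a,b}(y):=\frac{(b^2-y^2)_+^a}{\Gamma(1+2a)}\quad\text{satisfies}\quad(-\Delta)^aT_{a,b}=1\ \text{ on }(-b,b).
\end{equation}
This also holds for $a=1$. The function $T_{a,b}$ is the mean exit time from $(-b,b)$ of the symmetric $2a$-stable process. The second is M.~Riesz's formula for the Poisson kernel of this process (see \cite{bgr}). For $0<b<1$, it implies that
\begin{equation}\label{riesz}
(-\Delta)^a(\delta_1+\delta_{-1}+P_{a,b})=0\ \text{ on }(-b,b),
\end{equation}
where $P_{a,b}$ vanishes outside $(-b,b)$ and is given inside by
\[
P_{a,b}(y):=\frac{2\sin\pi a}{\pi(1-y^2)}\Big(\frac{b^2-y^2}{1-b^2}\Big)^a.
\]
For $\alpha<1/2$, we take $a:=1/2-\alpha$ and define the balanced measures
\[
\sigma_b:=w_b(\delta_1+\delta_{-1})-(T_{a,b}-w_bP_{a,b})\,dy,\qquad w_b:=\frac{\int T_{a,b}}{2+\int P_{a,b}}.
\]

\begin{thm}\label{oned}
Let $d=1$ and $s:=3/2-\alpha$.
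\begin{enumerate}
\item[(i)] If $3/2\le\alpha<2$, then $I=\frac12\Gamma(2\alpha-1)\,|\sin\pi\alpha|$.
\item[(ii)] If $1/2\le\alpha\le3/2$, then
\[
I=\frac{\Gamma(1+s)^2}{2\,\Gamma(1+2s)\,\Gamma(2+2s)}.
\]
\item[(iii)] If $0<\alpha<1/2$, then $I=2^{2\alpha-5}\sigma_b(q)$, where $b$ is the smallest root in $(0,1)$ of
\begin{equation}\label{root}
\kappa\int\big(|1-y|^{2\alpha}-|y|^{2\alpha}\big)\,d\sigma_b(y)=\tfrac12.
\end{equation}
\end{enumerate}
Moreover, $I=\IPS$ if $\alpha\ge3/2$, and $I>\IPS$ otherwise.
\end{thm}

\begin{proof}
Throughout, $S=[-1,1]$, and we choose the even representative of $U_\sigma$.

\smallskip

(i) Take $\sigma(f):=f'(1)-f'(-1)$. For every $\alpha>1$, we have $\sigma(q)=2$ and
\[
\EE(\sigma)=2K''(2)=\frac{2^{2\alpha-2}}{\Gamma(2\alpha-1)|\sin\pi\alpha|}.
\]
With $\gamma:=2\alpha-2$, formula \eqref{ker} gives
\[
(q+f_\sigma)'(x)=x-w(x),\qquad w(x):=2^{-\gamma}\big(|x+1|^\gamma-|x-1|^\gamma\big).
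\]
If $\alpha\ge3/2$, then $1\le\gamma<2$ and $w$ is concave on $[0,\infty)$, with $w(0)=0$ and $w(1)=1$. So the even function $q+f_\sigma$ is nonincreasing on $[0,1]$ and nondecreasing on $[1,\infty)$. Thus $f_\sigma$ collapses $S$, and lemma \ref{dual} gives $J_1=2/\EE(\sigma)$.

\smallskip

(ii) The case $s=0$ is covered by (i), so let $0<s\le1$. Set
\[
g:=T_{s,1},\qquad\DD(g):=\frac1{2\pi}\int|k|^{2s}|\widehat g(k)|^2dk.
\]
For $s<1$, we have
\[
(-\Delta)^sg(x)=C_s\int\big(2g(x)-g(x+y)-g(x-y)\big)|y|^{-1-2s}dy
\]
with $C_s>0$. This integral converges in $L^1(dx)$, since the second difference has $L^1$ norm $O(\min(1,|y|^{1+s}))$. So $(-\Delta)^sg$ is an integrable function, equal to $1$ on $(-1,1)$ and negative outside $S$. For $s=1$, it equals $\mathbf 1_S-\delta_1-\delta_{-1}$. In both cases $\DD(g)=\int g$.

The function $f(x):=\int e_x\,k^2\widehat g\,d\Lambda$ satisfies $\|f\|^2\le\DD(g)$ and $f''=-(-\Delta)^sg$. Hence $q+f$ is convex on $\R$ and affine on $S$. So $f$ collapses $S$, and $J_1\le\frac12\int g$.

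Conversely, for $0<\lambda<1$, let $g_\lambda(x):=(g(\lambda x)-g(\lambda))_+$. This function is Lipschitz, concave on $S$, and zero outside $S$. Lemma \ref{dual} therefore applies to $\sigma=g_\lambda''$. We have $\sigma(q)=\int g_\lambda$. Since truncation does not increase the Dirichlet form $\DD$,
\[
\EE(\sigma)=\DD(g_\lambda)\le\lambda^{2s-1}\DD(g).
\]
Letting $\lambda\to1$, we conclude that
\begin{equation}\label{J1}
J_1=\frac12\int g=\frac{\pi\,2^{-1-2s}}{\Gamma(\frac12+s)\,\Gamma(\frac32+s)}.
\end{equation}
The duplication formula turns this into the stated value of $I$.

\smallskip

(iii) Let $\nu_b:=T_{a,b}-w_bP_{a,b}$ and $\psi_b:=q-K*\sigma_b$. The function $\psi_b$ is even and continuous, and it is $C^1$ on $(-1,1)$. It satisfies $\psi_b''=1+(-\Delta)^a\sigma_b$. By \eqref{getoor} and \eqref{riesz}, it is constant on $[-b,b]$. Equation \eqref{root} says that $\psi_b(1)=\psi_b(0)$.

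On $(-b,b)$, the ratio $\nu_b(y)/(b^2-y^2)^a$ decreases with $|y|$. Call $\vartheta(b)$ its limit at $y=b$. As $b\to0$, we have $w_b\to0$, so $\vartheta(b)>0$ for small $b$. As $b\to1$, the quantity $w_b(1-b^2)^{-a}$ has a positive limit, so $\vartheta(b)\to-\infty$. Let $b_1$ be the first zero of $\vartheta$. For $b\le b_1$ we have $\nu_b\ge0$. For $b<x<1$,
\[
\psi_b''(x)=1+c\Big(\int\frac{\nu_b(y)\,dy}{(x-y)^{1+2a}}-\frac{w_b}{(1-x)^{1+2a}}-\frac{w_b}{(1+x)^{1+2a}}\Big)
\]
with $c>0$. Hence $\psi_b''$ is strictly decreasing on $(b,1)$ whenever $b\le b_1$.

For $b=b_1$, the function $\nu_b$ is Lipschitz. Since $2a<1$, it follows that $\psi_b''$ is continuous at $b$, where it vanishes. It is then negative on $(b,1)$, so $\psi_b(1)<\psi_b(0)$. On the other hand, $\psi_b(1)-\psi_b(0)\to1/2$ as $b\to0$. By continuity, \eqref{root} has a smallest root $b$, and $b<b_1$.

Fix this root. On $[b,1)$, the derivative $\psi_b'$ is concave and starts from $0$. So $\psi_b$ first increases and then decreases, and it stays above $\psi_b(b)=\psi_b(1)$. For $x>1$,
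\[
\psi_b'(x)=x+2\alpha|\kappa|\int(x-y)^{2\alpha-1}d\sigma_b(y)>0,
\]
because the integrand is convex on $S$ and $\sigma_b$ is balanced with its positive part at $\pm1$. Thus $-K*\sigma_b$ collapses $S$. Moreover, $\psi_b$ is constant on the support of $\sigma_b$, so $\sigma_b(q)=\EE(\sigma_b)>0$. Lemma \ref{dual} gives $J_1=\sigma_b(q)/2$.

\smallskip

It remains to compare with $\IPS$, which vanishes for $\alpha\le1$. For $\alpha>1$, we have $2^{4-2\alpha}\IPS=2/\EE(\sigma)=2/\DD(\mathbf 1_S)$, where $\sigma$ is the functional used in (i). This gives $I=\IPS$ for $\alpha\ge3/2$. For $1<\alpha<3/2$, the strict Cauchy--Schwarz inequality gives
\[
4=\Big(\int\mathbf 1_S\,(-\Delta)^sg\Big)^2<\DD(\mathbf 1_S)\,\DD(g)=2J_1\,\DD(\mathbf 1_S),
\]
that is, $\IPS<I$.
\end{proof}

\begin{rem}
Formula (ii) joins the two solvable cases: it gives $I=1/24$ for white noise and $I=1/2$ for Brownian velocity. The proof also shows that $J_1>0$ for every $\alpha$. By \eqref{rho}, the rate $I$ is therefore positive in all dimensions.
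\end{rem}

\section{Failure of spherical collapse in higher dimensions}\label{high}

We begin with Brownian velocity in the plane, where the variational problem can be solved completely. For a triangle $S$ of perimeter $L$, set $\omega(S):=432|S|^2/L^4$. We have $\omega\le1$, with equality only for equilateral triangles. The solution rests on an elementary inequality.

\begin{lem}\label{tri}
Let $x_1,x_2,x_3$ be the vertices of an equilateral triangle inscribed in the unit circle. Then
\[
\psi(x):=\frac{|x|^2}2+\frac7{10}-\frac{2\sqrt3}{15}\sum_{i=1}^3|x-x_i|\,(1-x\cdot x_i)
\]
is nonnegative on $\R^2$ and vanishes at the $x_i$.
\end{lem}

\begin{proof}
Set $p_j:=\sum_i|x-x_i|^j$, $p:=p_1$, $z:=|x|^2-1$ and $c:=2\sqrt3$. Then
\[
p_2=3(z+2),\qquad p_4=3(z+2)^2+6(z+1).
\]
Newton's identity $6p_4=p^4-6p^2p_2+3p_2^2+8pp_3$ gives
\[
p_3=-\frac{p^3}8+\frac94(z+2)p-\frac{9z^2}{8p}.
\]
Since $2(1-x\cdot x_i)=|x-x_i|^2-z$, we obtain
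\begin{align*}
40\sqrt3\,p\,\psi&=p(p+2c)(p-c)^2-10zp(p-c)+9z^2\\
&=\tfrac19\Big[\big(5p(p-c)-9z\big)^2+p(p-c)^2(18c-16p)\Big].
\end{align*}
This vanishes at the vertices, where $p=c$ and $z=0$. It is nonnegative if $p\le9c/8$.

Otherwise, $u:=c/p$ lies in $(0,8/9)$. The triangle inequality gives $p\ge3|x|$, that is, $9z\le p^2(1-\frac34u^2)$. Hence
\[
5p(p-c)-9z\ge p^2\big(4-5u+\tfrac34u^2\big)>0.
\]
The square bracket is then at least $p^4$ times
\[
\big(4-5u+\tfrac34u^2\big)^2-(1-u)^2(16-18u)=u\big(10-21u+\tfrac{21}2u^2+\tfrac9{16}u^3\big).
\]
The cubic factor decreases on $[0,8/9]$ and equals $2/81$ at $8/9$, so it is positive.
\end{proof}

\begin{thm}\label{plane}
Let $d=2$ and $\alpha=3/2$. Then
\[
I=\frac8{5\cdot3^{1/4}}>\IPS=\frac{\sqrt\pi}2.
\]
Moreover, conditionally on $M\ge m$, we have $\omega(C_0)\to1$ in probability as $m\to\infty$.
\end{thm}

\begin{proof}
Formula \eqref{v} gives $v=4/\pi$, whence the value of $\IPS$. Here $K(x)=|x|^3/12$, so
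\[
D^2K(x)=\frac{|x|}4\Big(\mathrm{Id}+\frac{x\otimes x}{|x|^2}\Big).
\]

Let $S$ have vertices $x_i$, angles $\theta_i$, opposite sides $l_i$, perimeter $L$, inradius $r$ and circumradius $R$. In \eqref{dip}, take
\[
a_i:=\sum_{j\ne i}\frac{x_i-x_j}{|x_i-x_j|},
\]
so that $\sigma(q)=L$. The components of $a_i$ and $a_j$ in the direction of $x_i-x_j$ are $1+\cos\theta_i$ and $-1-\cos\theta_j$. Their components along the outer normal to that side are $\sin\theta_i$ and $\sin\theta_j$. Therefore, with $\{i,j,k\}=\{1,2,3\}$,
\begin{align*}
\EE(\sigma)&=-2\sum_{i<j}a_i\cdot D^2K(x_i-x_j)\,a_j\\
&=\sum_kl_k\Big[(1+\cos\theta_i)(1+\cos\theta_j)-\tfrac12\sin\theta_i\sin\theta_j\Big].
\end{align*}
Let $\Pi:=\sin\theta_1\sin\theta_2\sin\theta_3$. We have $l_k=2R\sin\theta_k$ and $|S|=2R^2\Pi=rL/2$, as well as
\[
\sum_kl_k(\cos\theta_i+\cos\theta_j)=L,\qquad\sum_k\sin\theta_k\cos\theta_i\cos\theta_j=\Pi.
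\]
It follows that
\[
\EE(\sigma)=2L-R\,\Pi=L\Big(2-\frac r{4R}\Big).
\]
Since $l_1l_2l_3\le L^3/27$, we have $2r/R=16|S|^2/(L\,l_1l_2l_3)\ge\omega$. Lemma \ref{dual} now yields
\begin{equation}\label{om}
J(S)\ge\frac{4L}{16-\omega}=\frac{24\,|S|^{1/2}}{3^{1/4}\,\omega^{1/4}(16-\omega)}.
\end{equation}
The function $\omega^{1/4}(16-\omega)$ is strictly increasing on $(0,1]$, so $I\ge8/(5\cdot3^{1/4})$.

For the triangle of lemma \ref{tri}, we have $a_i=\sqrt3\,x_i$ and $\sigma(q)/\EE(\sigma)=8/15$. Up to an affine function,
\[
U_\sigma(x)=\frac{\sqrt3}4\sum_i|x-x_i|\,(1-x\cdot x_i).
\]
Lemma \ref{tri} thus says that $f_\sigma$ collapses this triangle. So equality holds in \eqref{om} for equilateral triangles, which gives the value of $I$.

Finally, by \eqref{om}, the infimum of $J$ on the closed family $\{|S|\ge1,\ \omega\le1-\eta\}$ exceeds $I$ for every $\eta\in(0,1)$. The last claim follows from theorem \ref{main}.
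\end{proof}

In the physical dimension, the bound \eqref{rho} already rules out \eqref{pred}. The density power spectrum is then proportional to $|k|^n$ with $n=1-2\alpha$, so the next result covers $-2\le n\le0$.

\begin{thm}\label{three}
If $d=3$ and $1/2\le\alpha\le3/2$, then $I>\IPS$.
\end{thm}

\begin{proof}
Let $s=3/2-\alpha\in[0,1]$. Since $c_\alpha=1/(4-2s)$, formula \eqref{v} becomes
\[
v=\frac{9(2-s)\,\Gamma(\frac12+s)}{2\sqrt\pi\,\Gamma(2-s)\,(\frac52-s)(\frac32-s)}>\frac{9\,\Gamma(\frac12+s)}{2\sqrt\pi\,\Gamma(3-s)}.
\]
A regular tetrahedron inscribed in the unit sphere has volume $8/(9\sqrt3)$. Hence $(\rho_3/r_3)^3=3\sqrt3\,\pi/2>8$. By \eqref{ips}, \eqref{rho} and \eqref{J1},
\[
\frac I\IPS\ge\frac{2vJ_1}9\Big(\frac{\rho_3}{r_3}\Big)^{1+2s}>\frac{\sqrt\pi}{\Gamma(\frac32+s)\,\Gamma(3-s)}.
\]
The denominator is log-convex in $s$, and it equals $\sqrt\pi$ at $s=0$ and at $s=3/2$. It is therefore at most $\sqrt\pi$ on $[0,1]$.
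\end{proof}

When $\alpha$ approaches $2$, the prediction fails in the opposite direction. It becomes cheaper to compress along a single axis and to collapse a long, thin simplex.

\begin{thm}\label{thin}
Let $d\ge2$. As $\alpha\to2$,
\[
I\sim\pi(2-\alpha),\qquad\frac I\IPS\to\frac{d+2}{3d}<1.
\]
Moreover, for every $D>0$ there is $\alpha_0<2$ such that, for all $\alpha\in(\alpha_0,2)$,
\[
\lim_{m\to\infty}\PP\big(\operatorname{diam}C_0\le Dm^{1/d}\;\big|\;M\ge m\big)=0.
\]
\end{thm}

\begin{proof}
Set $\delta:=2-\alpha$. Since $c_\alpha\to c_2=3/(d(d+2))$, formula \eqref{v} gives
\[
v\sim\frac1{2\pi c_2\delta},\qquad\IPS\sim\frac{3d}{d+2}\,\pi\delta.
\]
By \eqref{rho} and theorem \ref{oned}(i), we have $I\ge(1-o(1))\pi\delta$.

For the upper bound, define
\[
N:=\int_{|k|\le1}k_1^4\,d\Lambda=\frac{c_2}{2\pi c_\alpha\delta},\qquad f_0(x):=\frac1N\int_{|k|\le1}k_1^2\big(\cos(k\cdot x)-1\big)\,d\Lambda.
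\]
Then $\|f_0\|^2\le1/N\sim2\pi\delta$. Write $x=(x_1,x')$. Using $\E\theta_1^2\theta_2^2=\frac13\E\theta_1^4$, we get $q+f_0=\frac13|x'|^2+W$, where
\[
W(x):=\frac1N\int_{|k|\le1}k_1^2\Big(\cos(k\cdot x)-1+\frac{(k\cdot x)^2}2\Big)\,d\Lambda\ge0.
\]
On compact sets, the integrand and each of its derivatives in $x$ are $O(|k|^6)$. Hence $W$ and each of its derivatives are locally $O(\delta)$.

Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le2\}$. Let $\gamma(t):=(t^2,\dots,t^d)$, and define $f$ by
\[
q+f=\tfrac13\big|x'-\delta\,\chi(x)\gamma(x_1)\big|^2+(1-\chi)W.
\]
The right-hand side is nonnegative. For small $\delta$, it vanishes at the points $(t,\delta\gamma(t))$ with $t=0,1/d,\dots,1$. So $f$ collapses the simplex $S$ with these vertices. By Vandermonde's formula, $|S|=c\,\delta^{d-1}$ with $c>0$. The function $f-f_0$ is supported in the support of $\chi$ and is $O(\delta)$ in every $C^j$ norm. By \eqref{smooth}, $\|f\|\le\|f_0\|+O(\delta)$. Using \eqref{hom}, we conclude that
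\[
I\le(c\,\delta^{d-1})^{-2\delta/d}\cdot\tfrac12\|f\|^2\le(1+o(1))\pi\delta.
\]

\smallskip

For the last claim, let $S$ have volume at least $1$ and diameter at most $D$. We may assume that $0\in S$. In \eqref{dip}, take for $a_i$ the gradients of the barycentric coordinates of $S$. They are bounded in terms of $d$ and $D$, and $\sum a_i\otimes x_i=\mathrm{Id}$, where the $x_i$ now denote the vertices. Thus $\sigma(q)=d$. Moreover, $|\widehat\sigma(k)|=|k|^2+O(|k|^3)$ for $|k|\le1$, and $|\widehat\sigma(k)|=O(|k|)$ for $|k|>1$. Uniformly in $S$, it follows that
\[
\EE(\sigma)=\frac{1+o(1)}{2\pi c_2\delta},\qquad J(S)\ge(1-o(1))\,\frac{3d}{d+2}\,\pi\delta.
\]
For small $\delta$, the infimum of $J$ on this closed family therefore exceeds $I$, and theorem \ref{main} concludes the proof.
\end{proof}

\begin{rem}
The collapse threshold in the Press--Schechter formula is sometimes treated as an adjustable constant. Changing it multiplies $\IPS$ by a fixed factor. By theorems \ref{three} and \ref{thin}, no choice independent of $\alpha$ gives the right rate in dimension three.
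\end{rem}

\begin{rem}
All our results concern the logarithm of the tail. For $d\ge2$, we have evaluated $I$ in closed form only in the case of theorem \ref{plane}. In the plane, the regular simplex is optimal at $\alpha=3/2$ and is not optimal near $\alpha=2$. We do not know where this change takes place.
\end{rem}

\end{document}
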